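# Jouanolou's trick without vector bundles, and points over topological rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quasi-compact algebraic space with affine diagonal, in particular every separated variety, is the base of an affine-space bundle whose total space is an affine scheme. The hypothesis is necessary. We deduce that every quasi-coherent sheaf on such a space is a quotient of a locally free sheaf of possibly infinite rank, and that every torsion $\mathbb G_m$-gerbe on it carries a twisted locally free sheaf of countably infinite rank. The same affine scheme computes the Lorscheid–Salgado topology on $X(R)$ for every topological ring $R$. Using it, we classify the locally compact rings over which proper spaces have compact sets of points, and answer the closing question of Lorscheid and Salgado.

## 1. Introduction

Let $R$ be a topological ring. For an affine scheme $U$, Grothendieck gives $U(R)$ the coarsest topology for which all regular functions are continuous. For general $X$, Lorscheid and Salgado [LS] define the *fine topology* on $X(R)$. It is the finest topology for which $U(R)\to X(R)$ is continuous for every morphism $U\to X$ with $U$ affine.

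To compute this topology one wants a single affine $U$ for which $U(R)\to X(R)$ is open and surjective. Axiom (F6) of [LS] asks this of the disjoint union of a finite affine open cover. That axiom holds only for very special rings [LS, Theorem 6.3]. We construct one affine scheme that works for all rings.

**Definition.** A morphism of algebraic spaces $Y\to X$ is an *$\mathbb A^N$-bundle* if $Y\times_XT\cong\mathbb A^N_T$ over $T$ for every affine scheme $T$ over $X$. A *device* for $X$ is an $\mathbb A^N$-bundle $\pi:J\to X$, for some $N$, such that $J$ is an affine scheme.

Over a scheme, an $\mathbb A^N$-bundle is in particular Zariski locally trivial. Its transition maps are polynomial automorphisms and need not be affine-linear.

**Theorem A.** *An algebraic space has a device if and only if it is quasi-compact and has affine diagonal.*

Jouanolou [Jo] constructed vector bundle torsors with affine total space over quasi-projective schemes. Thomason [We, Proposition 4.4] did so for schemes with an ample family of line bundles. The best result of this kind [dJ] says that such a torsor exists exactly when $X$ has the *resolution property*: every quasi-coherent sheaf of finite type is a quotient of a vector bundle.

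Whether all separated varieties have this property is Totaro's question [To]. It is not known whether every proper threefold has a nontrivial vector bundle, and the resolution property is open even for smooth algebraic spaces of dimension three [MS]. For separated Noetherian schemes, a substitute retaining some properties of Jouanolou's construction is given in [AM]. Theorem A shows that no vector bundles are needed once nonlinear transition maps are allowed.

We do not settle Totaro's question in finite rank. We do settle its infinite-rank form, and the infinite-rank form of Grothendieck's question $\mathrm{Br}=\mathrm{Br}'$.

**Theorem B.** *Let $X$ be a quasi-compact algebraic space with affine diagonal.*

1. *Every quasi-coherent sheaf on $X$ is a quotient of a quasi-coherent sheaf whose pullback to every affine scheme is free.*
2. *Every $\mathbb G_m$-gerbe on $X$ with torsion class carries a twisted sheaf that is locally free of countably infinite rank.*

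For schemes in this generality, part 1 was known with "flat" (Murfet) or "very flat" (Positselski) in place of "free"; see [SS]. By the main theorem of [SS], it fails for every quasi-compact quasi-separated scheme whose diagonal is not affine. The problem in part 2 is due to de Jong, Lieblich and Shin [dJLS], who solved it in several cases, including spaces with the resolution property and certain pinchings of projective schemes.

Now fix a base ring $k$. The definition of the fine topology applies verbatim to algebraic spaces over $k$.

**Theorem C.** *Let $X,Y$ be quasi-compact algebraic spaces over $k$ with affine diagonal. Let $R$ and $R_i$ be topological $k$-algebras.*

1. *For every device $J\to X$, the map $J(R)\to X(R)$ is continuous, open and surjective.*
2. *For every separated $Z$ and all morphisms $X\to Z\leftarrow Y$, the map $(X\times_ZY)(R)\to X(R)\times_{Z(R)}Y(R)$ is a homeomorphism.*
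3. *The map $X(\prod R_i)\to\prod X(R_i)$ is a homeomorphism.*
4. *Suppose $X$ is separated and of finite type. If $R'\subset R$ is an open subalgebra, then $X(R')\to X(R)$ is an open embedding. If $R$ is locally compact Hausdorff, or compact Hausdorff, then so is $X(R)$.*

For algebraic spaces, such results were available over suitable local rings, their products, and adèles [Co, Če, Ch]. For schemes, [LS, Lemma 8.1] proves local compactness assuming (F6). Part 2 is asserted for all schemes in [LS, Proposition 2.1], but it is false in that generality (Example 4.1).

Finally, [LS, §8] asks whether properness is equivalent to compactness of points over locally compact rings. Our answer, Corollary 5.4, rests on a classification.

**Theorem D.** *For a locally compact Hausdorff ring $R$, the following are equivalent.*

- (a) *$\mathbb P^1(R)$ is compact.*
- (b) *$X(R)$ is compact for every proper algebraic space $X$ of finite presentation over $R$.*
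- (c) *$R\cong C\times\prod'_{i\in I}K_i$. Here $C$ is a compact ring, the $K_i$ are local fields of which finitely many are archimedean, and the product is restricted with respect to the valuation rings.*

**Conventions.** Rings are commutative and unital. A subscript $T$ denotes pullback to $T$. If $X$ has affine diagonal, every morphism from an affine scheme to $X$ is affine. We use three standard facts about quasi-compact quasi-separated algebraic spaces.

- **(S1)** If all higher cohomology of all quasi-coherent sheaves vanishes, the space is an affine scheme [St, Tag 07V6].
- **(S2)** Every quasi-coherent sheaf is a directed colimit of finitely presented ones [St, Tag 07V9], and hence the directed union of its quasi-coherent subsheaves of finite type. Global sections commute with directed colimits.
- **(S3)** If a directed inverse system of such spaces has affine transition maps and affine limit, then some term is affine [St, Tag 07SQ].

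## 2. Proof of Theorem A

Suppose $J\to X$ is a device. It is smooth and surjective, so $X$ is quasi-compact. The pullback of the diagonal along the smooth cover $J\times J\to X\times X$ is a morphism of affine schemes, because $J\times_XJ\cong\mathbb A^N_J$. So the diagonal is affine.

Conversely, let $X$ be quasi-compact with affine diagonal. We first construct an affine scheme $S$ over $X$ that need not be flat, and then repair it.

For a quasi-coherent sheaf $F$ with a global section $e$, put
$$S(F,e)=\operatorname{Spec}_X\bigl(\operatorname{Sym}(F)/(e-1)\bigr).$$
A lift of $T\to X$ to $S(F,e)$ is the same as a linear map $\lambda:F_T\to\mathcal O_T$ with $\lambda(e)=1$. This way of forcing a splitting is classical; compare [De, §7].

**Lemma 2.1.** *There are a finitely presented sheaf $F$ on $X$ and a global section $e$ such that $S(F,e)$ is an affine scheme and the evaluation map*
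$$\varepsilon:F^\vee\to\mathcal O_X,\qquad \lambda\mapsto\lambda(e),$$
*is surjective.*

*Proof.* Choose an étale surjection $p:V\to X$ with $V$ affine. Let $\mathcal V=p_*\mathcal O_V$, and let $e$ be its unit section.

We claim that $S(\mathcal V,e)$ is affine. A quasi-coherent sheaf on it corresponds to a quasi-coherent module $\mathcal N$ over $\operatorname{Sym}(\mathcal V)/(e-1)$ on $X$, with the same cohomology. Since $e$ acts as the identity, the composite
$$\mathcal N\xrightarrow{\ e\otimes-\ }\mathcal V\otimes_{\mathcal O_X}\mathcal N\xrightarrow{\ \text{action}\ }\mathcal N$$
is the identity. The middle term is $p_*p^*\mathcal N$. It has no higher cohomology, because both $p$ and $V$ are affine. So $\mathcal N$ has none, and (S1) proves the claim.

By (S2), write $\mathcal V=\varinjlim F_\alpha$ with each $F_\alpha$ finitely presented and equipped with a compatible lift $e_\alpha$ of $e$. Then $S(\mathcal V,e)=\varprojlim S(F_\alpha,e_\alpha)$. By (S3), some $S(F_\alpha,e_\alpha)$ is affine. The composite $p^*F_\alpha\to p^*p_*\mathcal O_V\to\mathcal O_V$ sends $e_\alpha$ to $1$. Thus $\varepsilon$ is surjective on $V$, and hence on $X$. ∎

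Fix such a pair $(F,e)$ and put $S=S(F,e)$. Let $\xi:F_S\to\mathcal O_S$ be the universal linear form.

By (S2) and quasi-compactness, there is a quasi-coherent subsheaf $M\subset F^\vee$ of finite type with $\varepsilon(M)=\mathcal O_X$. Pulling back the pairing $M\otimes F\to\mathcal O_X$ gives maps
$$\iota:M_T\to(F_T)^\vee$$
for all $T\to X$. They are compatible with further pullback and satisfy $\iota(u)(e)=\varepsilon(u)$.

Since $S$ is affine, $M_S$ has a finite row of global generators $\phi=(\phi_1,\dots,\phi_n)$. We may arrange that
$$\varepsilon(\phi_1)=1,\qquad \varepsilon(\phi_i)=0\quad(i>1).\tag{1}$$
Indeed, choose $\phi_1$ first, and replace each member $g$ of a generating family by $g-\varepsilon(g)\phi_1$. Define
$$J_0=\{(s,a)\in S\times\mathbb A^n:\ \iota(\phi a)=\xi\},\qquad J=J_0\times\mathbb A^n,$$
where $\phi a=\sum a_i\phi_i$. Precisely, $J_0$ is the closed subscheme whose ideal is the image of the linear form $\iota(\phi a)-\xi$. This description commutes with base change. The scheme $J$ is affine, so the next proposition completes the proof of Theorem A.

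**Proposition 2.2.** *For every affine scheme $T$ over $X$, we have $J\times_XT\cong\mathbb A^{2n-1}_T$ over $T$.*

*Proof.* The argument is a geometric form of Schanuel's lemma. Choose $u\in\Gamma(T,M_T)$ with $\varepsilon(u)=1$. Then $\iota(u)$ defines a lift $T\to S$. Pulling back $\phi$ along this lift gives generators $\psi=(\psi_1,\dots,\psi_n)$ of $M_T$ that satisfy (1).

The scheme $S_T=S\times_XT$ is affine. The pullback of $M$ to it has two generating rows: $\phi$, coming from $S$, and $\psi$, coming from $T$. Hence there are $n\times n$ matrices $A,B$ over $\mathcal O(S_T)$ with
$$\phi=\psi A,\qquad \psi=\phi B.$$
Consider the closed subscheme
$$Z=\{(s,a,b)\in S_T\times\mathbb A^n\times\mathbb A^n:\ \iota(\phi a+\psi b)=\xi\}.$$
We describe it in two ways.

First, $\phi a+\psi b=\phi(a+Bb)$. So the automorphism $(s,a,b)\mapsto(s,a+Bb,b)$ gives
$$Z\cong (J_0)_T\times\mathbb A^n=J_T.$$

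Second, $\phi a+\psi b=\psi(b+Aa)$. So the automorphism $(s,a,b)\mapsto(s,a,b+Aa)$ gives
$$Z\cong L\times\mathbb A^n,\qquad L=\{(s,b)\in S_T\times\mathbb A^n:\ \iota(\psi b)=\xi\}.$$

A point of $L$ over a $T$-scheme $T'$ consists of a linear form $\lambda:F_{T'}\to\mathcal O_{T'}$ and a vector $b\in\mathcal O(T')^n$ such that
$$\lambda=\iota(\psi b),\qquad\lambda(e)=1.$$
The row $\psi$ is defined on $T$, so it does not depend on $\lambda$. The first equation therefore eliminates $\lambda$. By (1), the second then reads $b_1=1$. Thus $L\cong\mathbb A^{n-1}_T$, and $J_T\cong Z\cong\mathbb A_T^{2n-1}$. ∎

**Corollary 2.3.** *Every smooth separated algebraic space of finite type over a field is $\mathbb A^1$-weakly equivalent to a smooth affine scheme. Every compact Moishezon manifold is the base of a holomorphic fibre bundle with fibre $\mathbb C^N$ whose total space is a smooth affine variety, and so is Stein.*

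*Proof.* A device $J$ for a smooth $X$ is smooth. As presheaves on smooth affine schemes, $X$ is the homotopy colimit of the schemes $T$ over it, and $J$ is the homotopy colimit of the $J_T\cong\mathbb A^N_T$. This gives the first claim. A compact Moishezon manifold is the analytification of a smooth proper algebraic space [Ar, §7], and étale local triviality implies analytic local triviality. ∎

This answers, for Moishezon manifolds, a question raised for arbitrary complex manifolds by Lárusson [Lá] and by Campana and Winkelmann [CW, Question 3.3].

**Corollary 2.4.** *Let $X$ be quasi-compact with affine diagonal. Then $X(\prod R_i)=\prod X(R_i)$ for every family of rings. Also $X(\varprojlim R_n)=\varprojlim X(R_n)$ for every sequence of surjections $\cdots\to R_2\to R_1$.*

*Proof.* Let $R$ be the product or the limit. Both statements hold for a device $J$, since it is affine. Every point of $X$ over a ring lifts to $J$. In the second case the lifts can be chosen compatibly, because $R_{n+1}^N\to R_n^N$ is surjective. This proves surjectivity.

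The equalizer of two points of $X(R)$ is an affine scheme with a monomorphism to $\operatorname{Spec}R$. If it has points over all the $R_i$, or all the $R_n$, these are compatible and give a point over $R$. This proves injectivity. ∎

Bhatt [Bh] proved the product formula and the adic case of the limit formula for all quasi-compact quasi-separated algebraic spaces, using derived Tannaka duality. The proof above is direct, and it puts no condition on the kernels of the surjections.

## 3. Proof of Theorem B

Fix a device $\pi:J\to X$. Put $\mathcal A=\pi_*\mathcal O_J$ and $\mathcal Q=\mathcal A/\mathcal O_X$. On every affine scheme over $X$, the algebra $\mathcal A$ becomes a polynomial algebra, so $\mathcal A$ and $\mathcal Q$ become free modules.

Let $\mathcal P$ be the class of quasi-coherent sheaves whose pullback to every affine scheme is projective. It contains $\mathcal A$ and $\mathcal Q$. It is closed under direct sums, tensor products, and kernels of surjections between its members.

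Call an $\mathcal O_X$-module *induced* if it is isomorphic to $\pi_*\mathcal N$ for some quasi-coherent $\mathcal N$ on $J$. For example, $\mathcal A\otimes G$ is induced for every quasi-coherent $G$. Maps between induced sheaves are only required to be $\mathcal O_X$-linear.

We compute Ext groups among all $\mathcal O$-modules on the small étale site. On an affine scheme, the higher Ext groups from a projective module to a quasi-coherent sheaf vanish: for a free module they are products of cohomology groups. Since $\pi$ is flat and affine, it follows that
$$\operatorname{Ext}^i_X(P,\pi_*\mathcal N)=\operatorname{Ext}^i_J(\pi^*P,\mathcal N)=0\qquad(P\in\mathcal P,\ i>0).\tag{2}$$

There is also an integer $d\ge1$ such that
$$\operatorname{Ext}^i_X(P,G)=0\qquad(P\in\mathcal P,\ G\text{ quasi-coherent},\ i>d).\tag{3}$$
Indeed, such a bound exists after restriction to any affine scheme étale over $X$. By the Mayer–Vietoris sequence, bounds on $U$, $V$ and $U\times_WV$ give a bound on $W$ for every elementary distinguished square $(U\subset W,\ V\to W)$. The induction principle for quasi-compact quasi-separated algebraic spaces [St, Tag 08GL] then gives (3). For schemes, this is induction on the size of an affine open cover.

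**Lemma 3.1.** *Every quasi-coherent sheaf $G$ has a finite resolution $0\to G\to C^0\to\dots\to C^d\to0$ by induced sheaves.*

*Proof.* Consider the locally split exact sequences
$$E_i:\qquad 0\to\mathcal Q^{\otimes i}\to\mathcal A\otimes\mathcal Q^{\otimes i}\to\mathcal Q^{\otimes(i+1)}\to0.$$
By (2), (3) and dimension shifting,
$$\operatorname{Ext}^1(P,\mathcal Q^{\otimes d})\cong\operatorname{Ext}^{d+1}(P,\mathcal O_X)=0\qquad(P\in\mathcal P).$$
Taking $P=\mathcal Q^{\otimes(d+1)}$ shows that $E_d$ splits.

Tensor $E_0,\dots,E_{d-1}$ with $G$ and splice them:
$$0\to G\to\mathcal A\otimes G\to\dots\to\mathcal A\otimes\mathcal Q^{\otimes(d-1)}\otimes G\to\mathcal Q^{\otimes d}\otimes G\to0.$$
The last term is a direct summand of the induced sheaf $\mathcal A\otimes\mathcal Q^{\otimes d}\otimes G$. Let $H$ be a countably infinite direct sum of copies of this induced sheaf. The Eilenberg swindle gives $(\mathcal Q^{\otimes d}\otimes G)\oplus H\cong H$. Adding the complex $H\xrightarrow{\mathrm{id}}H$ to the last two terms gives the resolution. ∎

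**Lemma 3.2.** *Let $C$ be a bounded complex of induced sheaves. There are a bounded-above complex $K$ with terms in $\mathcal P$ and a quasi-isomorphism $K\to C$ that remains a quasi-isomorphism after applying $\operatorname{Hom}(P,-)$, for every $P\in\mathcal P$.*

*Proof.* We use induction on the length of $C$. If $C$ has the single term $\pi_*\mathcal N$, push forward a free resolution of $\mathcal N$. The resulting terms are direct sums of copies of $\mathcal A$. Both $\pi_*$ and $\operatorname{Hom}(P,\pi_*-)=\operatorname{Hom}(\pi^*P,-)$ are exact on quasi-coherent sheaves, so this case follows.

In general, $C$ is the cone of a map $f:C'\to C''$ between shorter complexes of induced sheaves. Choose $q':K'\to C'$ and $q'':K''\to C''$ by induction, and let $D$ be the cone of $q''$. Then $\operatorname{Hom}(P,D)$ is acyclic for all $P\in\mathcal P$. Since $K'$ is bounded above with terms in $\mathcal P$, every chain map $K'\to D$ is null-homotopic: construct the homotopy by descending induction on the degree.

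Hence $fq'$ is homotopic to $q''g$ for some $g:K'\to K''$. We obtain a morphism of triangles in the homotopy category with third component $\operatorname{Cone}(g)\to C$. By the five lemma, this map has both required properties. ∎

*Proof of Theorem B(1).* Apply Lemma 3.2 to the complex $C$ of Lemma 3.1. The resulting $K$ has $H^0(K)=G$ and $H^i(K)=0$ for $i>0$. Its sheaves of cycles fit into exact sequences
$$0\to Z^i\to K^i\to Z^{i+1}\to0\qquad(i\ge0),$$
and $Z^i=0$ for large $i$. By descending induction, $Z^0\in\mathcal P$. Also $Z^0$ surjects onto $G$.

The module $\pi^*Z^0$ is a summand of $\mathcal O_J^{(I)}$ for some infinite set $I$. By the swindle, $Z^0\oplus\mathcal O_X^{(I)}$ becomes free on $J$. Every morphism from an affine scheme to $X$ factors through $J$, so this sheaf is the one required. ∎

*Proof of Theorem B(2).* Let $\mathcal G\to X$ be the gerbe. By Gabber's theorem [Ga], every torsion class in $H^2_{\text{ét}}(-,\mathbb G_m)$ of an affine scheme comes from an Azumaya algebra. So $\mathcal G_J$ carries a twisted vector bundle $E$ of everywhere positive finite rank. Push $E^{(\mathbb N)}$ forward along the affine morphism $\mathcal G_J\to\mathcal G$.

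Take an affine scheme $T$ étale over $X$ and a section of $\mathcal G$ over $T$. Then $E$ gives a finitely generated projective module of everywhere positive rank over $\Lambda=\mathcal O(T)[z_1,\dots,z_N]$. Each of $E$ and $\Lambda$ is a summand of a finite power of the other. The swindle gives $E^{(\mathbb N)}\cong\Lambda^{(\mathbb N)}$, which is free of countably infinite rank over $\mathcal O(T)$. ∎

## 4. Proof of Theorem C

On affine schemes, Grothendieck's topology commutes with products. It takes closed immersions to embeddings, and these are closed when $R$ is Hausdorff. The fine topology extends it and is functorial in $X$ and $R$; the proofs in [LS, §1] apply unchanged to algebraic spaces.

**Part 1.** Let $\pi:J\to X$ be a device. Continuity and surjectivity follow from the definitions. Let $W\subset J(R)$ be open, and let $\alpha:U\to X$ be a morphism with $U$ affine. We must show that $\alpha^{-1}(\pi W)$ is open in $U(R)$.

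Suppose $\alpha(u)=\pi(w)$ with $w\in W$. Under an isomorphism $U\times_XJ\cong U\times\mathbb A^N$, the point $(u,w)$ corresponds to $(u,c)$ for some $c\in R^N$. Sending $u'$ to the image of $(u',c)$ in $J(R)$ defines a continuous map $U(R)\to J(R)$. This map lifts $\alpha$ and takes $u$ to $w$. The preimage of $W$ is an open neighbourhood of $u$ contained in $\alpha^{-1}(\pi W)$.

Since devices pull back along affine morphisms, part 1 also shows that the topology on $X(R)$ is unchanged by a base extension $k\to k'\to R$.

**Part 2.** If $J$ and $J'$ are devices for $X$ and $Y$, then $J\times_kJ'$ is a device for $X\times_kY$. A product of open surjections is an open surjection. So $(X\times_kY)(R)$ and $X(R)\times Y(R)$ both have the quotient topology from $J(R)\times J'(R)$.

Next let $X'\subset X$ be a closed subspace. Then $J\times_XX'$ is a device for $X'$, and its $R$-points form the subspace $\pi^{-1}(X'(R))$ of $J(R)$. An open surjection remains one when restricted to the full preimage of a subspace. Hence $X'(R)\to X(R)$ is an embedding, and it is closed if $R$ is Hausdorff.

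Apply this to $X\times_ZY\to X\times_kY$, which is a closed immersion because $Z$ is separated.

**Part 3.** The map is bijective by Corollary 2.4. Both sides are open quotients of $J(\prod R_i)=\prod J(R_i)$.

**Part 4.** Here $J$ is of finite type, so it is a closed subscheme of some $\mathbb A^r_k$. Then $J(R')$ is an open subspace of $J(R)$, and part 1 shows that $X(R')\to X(R)$ is open. It is injective because the equalizer of two points of $X(R')$ is closed in $\operatorname{Spec}R'$ and $R'\to R$ is injective.

If $R$ is Hausdorff, the proof of part 2 shows that the diagonal of $X(R)$ is closed. Moreover $J(R)$ is closed in $R^r$. Compactness and local compactness pass from $R^r$ to $J(R)$, and then to its open quotient $X(R)$. ∎

**Example 4.1.** Separatedness of $Z$ cannot be dropped in part 2. Let $Z$ be the affine line with doubled origin, and let $X,Y$ be its two standard charts. Then $X\times_ZY=\mathbb G_m$. Let $R$ be the adèle ring of $\mathbb Q$. The space $\mathbb G_m(R)$ is $R^\times$ with the idèle topology. The space $X(R)\times_{Z(R)}Y(R)$ is $R^\times$ with the strictly coarser topology induced from $R$.

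## 5. Proof of Theorem D

In this section all topological rings are Hausdorff. We use the standard fact that a compact ring is profinite, and hence a product of profinite local rings. A profinite local ring is henselian. Its maximal ideal is open and consists of topologically nilpotent elements.

The implication (b) ⇒ (a) is trivial.

### 5.1. Proof that (c) implies (b)

First let $R=K$ be a local field. Choose a device $\pi:J\to X$ and a closed embedding $J\subset\mathbb A_K^r$. Let $\mathcal U$ be an ultrafilter on $E=X(K)$. We show that it converges.

By Corollary 2.4, the identity map of $E$ defines a point of $X(K^E)$, and hence a point over the ultrapower $K^*=\varinjlim_{E'\in\mathcal U}K^{E'}$. The classes of bounded functions form a valuation ring $A$ with fraction field $K^*$. The valuative criterion holds for proper algebraic spaces without extending the field [St, Tag 0A40]. So our point comes from $X(A)$, and it lifts to $J(A)$.

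Since $J$ and $X$ are finitely presented, this lift is represented by a bounded map $j:E'\to J(K)\subset K^r$, with $E'\in\mathcal U$ and $\pi(j(x))=x$ for all $x\in E'$. The map $j$ converges along $\mathcal U$, so $\mathcal U$ converges.

Now let $R$ be as in (c), with valuation rings $O_i\subset K_i$. It is the directed union of the rings
$$R_\Sigma=C\times\prod_{i\in\Sigma}K_i\times\prod_{i\notin\Sigma}O_i,$$
where $\Sigma$ is finite and contains the archimedean indices. By the standard limit theorems, $X$ descends to a proper finitely presented space $X'$ over some $R_\Sigma$, and $X(R)=\varinjlim_{\Sigma'\supset\Sigma}X'(R_{\Sigma'})$.

For $i\notin\Sigma$ we have $X'(O_i)=X'(K_i)$. By Corollary 2.4, the continuous map $X'(R_\Sigma)\to X(R)$ is therefore surjective. Its source is compact by Theorem C(3), Theorem C(4) and the case of a local field. ∎

### 5.2. Proof that (a) implies (c)

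Assume that $\mathbb P^1(R)$ is compact, and let $J$ be a device for $\mathbb P^1$. Since $J$ is affine, the pullback of the tautological subbundle of $\mathcal O^2$ is the image of an idempotent matrix over $\mathcal O(J)$. By Theorem C, some compact subset of the locally compact space $J(R)$ surjects onto $\mathbb P^1(R)$.

A projector onto the line spanned by $(1,x)^t$ has the form $(1,x)^t(a,b)$ with $a+bx=1$. So $R$ has the following property.

> $(*)$ There is a compact set $B\subset R$ such that, for every $x\in R$, there are $a,b\in R$ with $a+bx=1$ and $a,\,b,\,ax,\,bx\in B$.

This property passes to quotients by closed ideals, and in particular to direct factors. It has three elementary consequences.

**(i)** We have $x=ax+bx^2$. Hence elements of square zero lie in $B$, and idempotents lie in $B+B$.

**(ii)** If $(a,b)$ is chosen for $x$ and $(a',b')$ for $y$, then
$$y-x=(a'y-ax)+(b'y-bx)\,x+(a-a')\,y+(b-b')\,xy.\tag{4}$$
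Indeed, the right side equals $(a+bx)(y-x)$. In particular, the quadruple $(a,b,ax,bx)$ determines $x$. So a discrete ring satisfying $(*)$ is finite.

**(iii)** Suppose $B$ lies in a subring $O$ that is a local ring. Then $a$ or $bx$ is a unit of $O$. Hence either $x\in O$, or $x\in R^\times$ and $x^{-1}\in O$. It follows that every element of $R$ integral over $O$ lies in $O$, because an integral unit $x$ lies in $O[x^{-1}]$.

In the next three lemmas, $R$ is a locally compact ring satisfying $(*)$.

**Lemma 5.1.** *If $R$ is totally disconnected, it has a compact open subring.*

*Proof.* Let $U$ be a compact open additive subgroup. Then $U'=\{x\in U:xU\subset U\}$ is a compact open subgroup closed under multiplication.

The union $R_c$ of all compact additive subgroups is an open ideal. By (ii), $R/R_c$ is finite. So a positive multiple of $1$ lies in a compact subgroup, and $1$ has finite order in the discrete group $R/U'$. Therefore $\mathbb Z\cdot1+U'$ is a compact open subring. ∎

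**Lemma 5.2.** *The ring $R$ is the product of a totally disconnected ring and finitely many copies of $\mathbb R$ and $\mathbb C$.*

*Proof.* The identity component $R^0$ is a closed ideal. As a topological group it is $\mathbb R^n\times D$, with $D$ compact and connected. For a character $\chi$ of $(R,+)$, consider
$$R\to\widehat D,\qquad x\mapsto\bigl(y\mapsto\chi(xy)\bigr).$$
This is a continuous homomorphism to a discrete torsion-free group. It therefore factors through $R/R^0$ and kills every compact subgroup of $R/R^0$. By Lemma 5.1 it kills $1$. So every $\chi$ is trivial on $D$, and $D=0$.

Thus $R^0$ is a finite-dimensional real algebra, a priori without unit. By (i) it has no nonzero element of square zero, since $B$ contains no line. The real algebra obtained by adjoining a unit is then reduced, so it is a product of copies of $\mathbb R$ and $\mathbb C$. The same holds for its ideal $R^0$. If $e$ is the identity of $R^0$, then $R=R^0\times(1-e)R$. ∎

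**Lemma 5.3.** *Suppose $R$ has a compact open subring $O$ that is local. Then $R$ is a finite product of rings, each of which is compact or a local field.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $O$. The difference $\delta$ of two idempotents satisfies $\delta^3=\delta$, so idempotents congruent modulo $\mathfrak m$ are equal. By (i), $R$ has only finitely many idempotents. Replacing $(R,O)$ by $(eR,eO)$ for each primitive idempotent $e$, we may assume that $R\neq0$ has no idempotents except $0$ and $1$. Every compact subring of $R$ is then local.

Let $x\in R$. The set $B$ meets only finitely many cosets of $\mathfrak m$. So there are $r<s$ such that the quadruples chosen for $x^r$ and $x^s$ agree modulo $\mathfrak m$. By (4), $x$ is a root of a polynomial $f\in O[T]$ with
$$f\equiv T^s-T^r\pmod{\mathfrak m}.$$
Hensel's lemma for polynomials that need not be monic [St, Tag 04GG] gives $f=gh$ with $g$ monic and $h\equiv1\pmod{\mathfrak m}$. By Nakayama's lemma, $(g,h)=O[T]$. Since $R$ has no nontrivial idempotents, $g(x)=0$ or $h(x)=0$. We distinguish two cases.

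*Case 1: every element of $R$ is integral over $O$.* The set $B$ is covered by finitely many cosets of $O$. So it lies in a subring $O'$ finite over $O$. This subring is compact, hence local. By (iii), $R=O'$ is compact.

*Case 2: some $x$ is not integral over $O$.* Then $h(x)=0$. The constant term of $h$ is a unit and its other coefficients lie in $\mathfrak m$. So $x$ is a unit, $t=x^{-1}$ is integral over $O$, and a power of $t$ lies in $\mathfrak mO[t]$. Replacing $O$ by the compact open subring $O[t]$, we may assume that $t\in\mathfrak m$.

Then $t^n\to0$, the ideals $t^nO$ form a basis of neighbourhoods of $0$, and $R=O[1/t]$. Let $p$ be the residue characteristic of $O$. Since $O/tO$ is finite, $O$ is a finite module over $\mathbb Z_p[[T]]$ via $T\mapsto t$. Hence $O$ is Noetherian and local. It has dimension at most one, again because $O/tO$ is finite. So $R$ is Artinian, and it is local because it has no nontrivial idempotents.

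If $y^2=0$, then (i) gives $t^{-n}y\in B$ for all $n$. Hence $y\in\bigcap_n t^nB\subset\{0\}$. So $R$ is reduced, and therefore a field. It is locally compact and not discrete. Inversion is continuous because the sets $1+t^nO$ are groups. Thus $R$ is a local field. ∎

We can now prove (c). By Lemmas 5.1 and 5.2, we may assume that $R$ has a compact open subring $O=\prod_{i\in I}O_i$, with each $O_i$ local. Let $e_i$ be the corresponding idempotents and put $R_i=e_iR$.

As $\Sigma$ runs through the finite subsets of $I$, the elements $1-\sum_{i\in\Sigma}e_i$ tend to $0$. So $R$ is the union of its open subrings
$$\prod_{i\in\Sigma}R_i\times\prod_{i\notin\Sigma}O_i.$$
That is, $R$ is the restricted product of the $R_i$ with respect to the $O_i$. Fix $\Sigma$ such that the corresponding open subring contains $B$. Lemma 5.3 describes the finitely many factors with $i\in\Sigma$.

For $i\notin\Sigma$, statement (iii) applies to $O_i\subset R_i$. Every idempotent of $R_i$ therefore lies in $O_i$ or is a unit, so it is $0$ or $1$. By Lemma 5.3, $R_i$ is compact or a local field. Any compact subring of $R_i$ containing $O_i$ is finite over $O_i$, so it equals $O_i$ by (iii). Hence either $R_i=O_i$, or $R_i$ is a local field with valuation ring $O_i$. Collecting the compact factors into $C$ gives (c). ∎

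### 5.3. The question of Lorscheid and Salgado

Let $R$ be a locally compact $k$-algebra satisfying (F6), such that $\mathbb P^1(R)$ is compact but $R$ is not. The question in [LS, §8] is whether $X$ is proper over $k$ exactly when $X(S)$ is compact for all continuous homomorphisms $R\to S$ to locally compact rings satisfying (F6).

**Corollary 5.4.** *Let $R$ be a noncompact, locally compact $k$-algebra with $\mathbb P^1(R)$ compact.*

1. *There is a continuous homomorphism $R\to S$, with $S$ locally compact and satisfying (F6), such that $\mathbb P^1(S)$ is not compact. So the question has a negative answer for every $R$.*
2. *Suppose $k$ is a field and $X$ is a separated $k$-scheme of finite type. Then $X$ is proper if and only if $X(S)$ is compact for every continuous homomorphism $R\to S$ to a locally compact ring with $\mathbb P^1(S)$ compact.*

*Proof.* By Theorem D, $R$ has a local field $K$ as a direct factor.

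For part 1, take $S=K[\epsilon]/(\epsilon^2)$. This is a local topological ring whose units form an open topological group. It satisfies (F6) by [LS, Lemma 4.1 and Proposition 4.2]. Its square-zero ideal $K\epsilon$ is closed and not compact, so $\mathbb P^1(S)$ is not compact by (i).

For part 2, "only if" follows from Theorem D. Conversely, the hypothesis implies that $X(L)$ is compact for every finite extension $L/K$. By Lorscheid's theorem [Lo], a separated variety over a local field with this property is proper. So $X_K$ is proper over $K$, and $X$ is proper over $k$ by descent. ∎
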